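\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\PC}{\mathrm{PC}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[The volume bound for weak log del Pezzo surfaces]{A short proof of the optimal volume bound for weak log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's optimal bound for the anti-canonical volume of an $\epsilon$-lc weak log del Pezzo surface, including the list of pairs that attain it. Both are read off from two identities between intersection numbers. The proof uses only the classical theory of surfaces, and it allows real boundaries and any characteristic.
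\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is algebraically closed, with no restriction on its characteristic. Our terminology is that of \cite{KM}, and curves are irreducible and reduced.

\begin{definition}
A \emph{weak log del Pezzo surface} $(X,\Delta)$ consists of a normal projective surface $X$ and an $\mathbb{R}$-divisor $\Delta$, with coefficients in $[0,1]$, for which $-(K_X+\Delta)$ is $\mathbb{R}$-Cartier, nef and big. Its \emph{volume} is $(K_X+\Delta)^2$.
\end{definition}

\begin{definition}
Fix $\epsilon\in(0,1]$. Such a pair is \emph{$\epsilon$-lc} if, on a log resolution $f\colon W\to X$, all coefficients of $f^*(K_X+\Delta)-K_W$ are at most $1-\epsilon$. This does not depend on the choice of $f$.
\end{definition}

For $n\geqslant 2$, let $S_n$ be the negative section of the Hirzebruch surface $\mathbb{F}_n$, and let $\PC_n$ be the projective cone over the rational normal curve of degree $n$. Our purpose is to give a simpler proof of the following result.

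\begin{thm}[{Jiang \cite[Theorem 1.3]{J1}}]\label{main}
Put $N=\lfloor 2/\epsilon\rfloor$. Every $\epsilon$-lc weak log del Pezzo surface $(X,\Delta)$ satisfies
$$
(K_X+\Delta)^2\leqslant \max\bigg\{9,\ N+4+\frac{4}{N}\bigg\}.
$$
The pairs that attain this bound are exactly the following:

(1) $(\mathbb{P}^2,0)$, when $\epsilon>\frac25$;

(2) $(\mathbb{F}_N,(1-\frac2N)S_N)$ and $(\PC_N,0)$, when $\epsilon\leqslant\frac12$.
\end{thm}

Interest in such bounds comes from the Borisov--Alexeev--Borisov conjecture, which says that $\epsilon$-lc Fano varieties of a given dimension form a bounded family. It was proved by Alexeev \cite{A} for surfaces, and by Birkar \cite{B} in all dimensions in characteristic zero. Over $\mathbb{C}$, a recent preprint of Bie, Du and Yu \cite{BDY} gives the optimal exponent of $1/\epsilon$ in the volume bound in each dimension.

For surfaces, the explicit bounds preceding Theorem \ref{main} were $(N+2)^2$, due to Alexeev and Mori \cite{AM}, and $\max\{64,8/\epsilon+4\}$ over $\mathbb{C}$, due to Lai \cite{Lai}. Jiang later gave a second derivation of his inequality \cite[Corollary 4.5]{J2}. It concerns complex surfaces of $\epsilon$-klt del Pezzo type and does not treat equality. For volume bounds over imperfect fields, see Bernasconi and Martin \cite{BM}.

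Both of Jiang's proofs rest on a structure lemma (\cite[Lemma 1.4]{AM}, \cite[Lemma 3.1]{J1}): the minimal resolution of $X$ is rational, and it dominates $\mathbb{P}^2$ or some $\mathbb{F}_n$ with $n\leqslant N$. In \cite{J1} this is proved by using the base point free theorem to build an auxiliary Calabi--Yau pair, and then excluding two kinds of irrational ruled surfaces. The volume on $\mathbb{F}_n$ is then maximized over the coefficients and classes of the boundary components. Finally, the extremal pairs are identified by means of ample models.

We also pass to a smooth minimal model $Z$. It carries a boundary $B$ for which $L=-(K_Z+B)$ is nef. In place of the arguments above, we use the two identities
$$
K_Z^2=L^2+2L\cdot B+B^2,\qquad nL^2=(n+2-B\cdot H)^2-(L\cdot S)^2.
$$
Only volumes of at least $9$ matter, whereas a ruled surface has $K_Z^2\leqslant 8$. So if $Z$ is ruled, the first identity produces a negative curve $S$ in the given boundary, whatever the genus of the base. No auxiliary pair or general rationality statement is needed. The second identity expands $L^2$ in the orthogonal basis formed by $S$ and a disjoint section $H$. It displays both the bound $(n+2)^2/n$ and the only boundary that attains it, so there is no optimization over boundaries. It also covers $\mathbb{P}^2$, as the case $n=1$. We use no semi-ampleness or vanishing theorem, and no ample models.

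\begin{remark}
The passage to $Z$ and the adjunction estimate \eqref{adjunction} come from \cite{AM} and \cite{J1}. That estimate is applied without an auxiliary pair in the proof of \cite[Lemma 3.6]{BTW}. Lemma \ref{blowdown} is an explicit form of the observation on blow-ups in \cite[Section 3, Case 3]{J1}. All of these are proved below. The identity \eqref{squares} is the Hodge index inequality on $\mathbb{F}_n$, written with its error term.
\end{remark}

\section{Preliminaries}

\subsection{Minimal resolution}\label{minres}
Let $(X,\Delta)$ be as in Theorem \ref{main}, let $\pi\colon Y\to X$ be the minimal resolution of $X$, and write
$$
K_Y+B_Y=\pi^*(K_X+\Delta),\qquad \pi_*B_Y=\Delta.
$$
Then $-(K_Y+B_Y)$ is nef, and its square is $(K_X+\Delta)^2$. The coefficients of $B_Y$ are at most $1-\epsilon$, because every log resolution factors through $Y$.

We recall why $B_Y$ is effective. Its negative part $B^-\geqslant0$ is $\pi$-exceptional and $K_Y$ is $\pi$-nef, so $(B^-)^2\geqslant -B_Y\cdot B^-=K_Y\cdot B^-\geqslant0$. The intersection form is negative definite on exceptional divisors, hence $B^-=0$.

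\subsection{Ruled surfaces and projective cones}\label{ruled}
We use the following classical fact; see \cite[Theorem 1.28]{KM} and \cite[Corollary V.2.11]{H}.

\begin{thm}\label{classical}
Let $Z$ be a smooth projective surface without $(-1)$-curves such that $K_Z$ is not nef. Then $Z$ is either $\mathbb{P}^2$ or a $\mathbb{P}^1$-bundle over a smooth curve. In the second case $K_Z^2=8(1-q)\leqslant8$, where $q$ is the genus of the base.
\end{thm}

The $\mathbb{P}^1$-bundles over $\mathbb{P}^1$ are the surfaces $\mathbb{F}_n$, $n\geqslant0$, described in \cite[Section V.2]{H}. There is no negative curve on $\mathbb{F}_0$. For $n\geqslant1$ there is exactly one on $\mathbb{F}_n$, a section $S=S_n$ with $S^2=-n$, and there is a section $H$ disjoint from $S$ with $H^2=n$. For $n\geqslant2$, the system $|H|$ defines a birational morphism $\psi$ onto the normal $\mathbb{Q}$-factorial surface $\PC_n$, and $\psi$ contracts only $S$.

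To treat the plane at the same time, we set
$$
Z_1=\mathbb{P}^2,\qquad Z_n=\mathbb{F}_n\quad(n\geqslant2),
$$
and on $Z_1$ we let $H$ be a line and $S=0$. On every $Z_n$, the divisor $H$ is nef and has positive degree on each curve other than $S$. Adjunction gives $-K_{Z_n}\cdot H=n+2$, and also $K_{Z_n}\cdot S=n-2$ if $n\geqslant2$.

\subsection{Intersection identities}
Every $\mathbb{R}$-divisor $D$ on $Z_n$ is numerically a combination of the orthogonal classes $H$ and $S$. Therefore
\begin{equation}\label{squares}
nD^2=(D\cdot H)^2-(D\cdot S)^2.
\end{equation}

\begin{lem}\label{blowdown}
Let $g\colon Y\to Z$ be a birational morphism of smooth projective surfaces, and let $B_Y$ be an effective $\mathbb{R}$-divisor such that $L_Y=-(K_Y+B_Y)$ is nef. Put $B=g_*B_Y$ and $L=-(K_Z+B)$. Then $L$ is nef and $L^2\geqslant L_Y^2$. If $L^2=L_Y^2$ and $\mult_pB<1$ for all $p\in Z$, then $g$ is an isomorphism.
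\end{lem}

\begin{proof}
For every curve $C\subset Z$ we have $L\cdot C=L_Y\cdot g^*C\geqslant0$. Suppose that $g$ is the blow-up of one point $p$, and let $e\geqslant0$ be the coefficient of the exceptional curve $E$ in $B_Y$. Then $L_Y=g^*L-(1+e-\mult_pB)E$, so
$$
L^2-L_Y^2=(1+e-\mult_pB)^2.
$$
This is nonnegative, and it is positive if $\mult_pB<1$. In general, factor $g$ into point blow-ups and apply this to each. Unless $g$ is an isomorphism, the first of them has its center on $Z$, which gives the last assertion.
\end{proof}

\section{Bounding the volumes}

Here we prove the inequality in Theorem \ref{main} and show that only the listed pairs can attain it. The converse is Example \ref{example}.

The function $V(t)=(t+2)^2/t=t+4+4/t$ is strictly convex for $t>0$, and the asserted bound is $M=\max\{V(1),V(N)\}$. Since $N\geqslant2$ and $V(N)-V(1)=(N-1)(N-4)/N$, we have
\begin{equation}\label{ranges}
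M=V(1)\iff\epsilon>\tfrac25,\qquad M=V(N)\iff\epsilon\leqslant\tfrac12.
\end{equation}

Let $v=(K_X+\Delta)^2$. As $M\geqslant9$, we may assume that $v\geqslant9$. Starting from the pair $(Y,B_Y)$ of Section \ref{minres}, contract $(-1)$-curves until none is left. This gives a morphism $g\colon Y\to Z$. The coefficients of $B=g_*B_Y$ lie in $[0,1-\epsilon]$. By Lemma \ref{blowdown}, the divisor $L=-(K_Z+B)$ is nef and $L^2\geqslant v\geqslant9$.

\medskip
\textbf{Step 1: $Z\simeq Z_n$ with $1\leqslant n\leqslant N$.}

Suppose that $Z\not\simeq\mathbb{P}^2$. Since $K_Z\cdot L=-L^2-B\cdot L<0$, the divisor $K_Z$ is not nef. By Theorem \ref{classical}, $Z$ is a $\mathbb{P}^1$-bundle and
$$
8\geqslant K_Z^2=L^2+2L\cdot B+B^2\geqslant 9+B^2.
$$
Thus $B^2<0$, and some component $S$ of $B$ has $S^2=-n<0$. Its coefficient is at most $1-\epsilon$, so $B\cdot S\geqslant(1-\epsilon)S^2$. By adjunction,
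\begin{equation}\label{adjunction}
2p_a(S)-2=(S-B-L)\cdot S\leqslant-\epsilon n<0.
\end{equation}
Hence $S\simeq\mathbb{P}^1$ and $n\leqslant N$. Also $n\neq1$, as $Z$ has no $(-1)$-curve. Being negative, $S$ is not a fiber, so the base is rational by L\"uroth's theorem. Therefore $Z\simeq\mathbb{F}_n$ and $S=S_n$.

\medskip
\textbf{Step 2: the inequality.}

Since $L$ and $H$ are nef, $0\leqslant L\cdot H=n+2-B\cdot H\leqslant n+2$. So \eqref{squares} and the convexity of $V$ give
\begin{equation}\label{chain}
v\leqslant L^2=\frac{(n+2-B\cdot H)^2-(L\cdot S)^2}{n}\leqslant V(n)\leqslant M.
\end{equation}

\medskip
\textbf{Step 3: the case of equality.}

If $v=M$, then \eqref{chain} shows that
$$
B\cdot H=0,\qquad L\cdot S=0,\qquad L^2=v,\qquad V(n)=M.
$$
The first equation says that $B=bS$ for some $b\geqslant0$; in particular $B=0$ if $n=1$. If $n\geqslant2$, the second reads $2-n+bn=0$, so $b=1-\frac2n$. In both cases $B$ has multiplicity less than $1$ at every point. The third equation and Lemma \ref{blowdown} now give $(Y,B_Y)=(Z,B)$. By the fourth, strict convexity and \eqref{ranges}, either $n=1$ and $\epsilon>\frac25$, or $n=N$ and $\epsilon\leqslant\frac12$.

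The morphism $\pi\colon Z\to X$ can contract only negative curves, and its fibers determine it because $X$ is normal. So either $\pi$ is an isomorphism, or $n=N$ and $\pi=\psi$. As $\Delta=\pi_*B$, the pair $(X,\Delta)$ is one of those listed in Theorem \ref{main}. \qed

\section{Examples}

It remains to check that the listed pairs, which are Jiang's examples, attain the bound.

\begin{example}\label{example}
The pair $(\mathbb{P}^2,0)$ is an $\epsilon$-lc weak log del Pezzo surface of volume $9=V(1)$.

The pair $(\mathbb{F}_N,(1-\frac2N)S_N)$ is its own log resolution, and it is $\epsilon$-lc because $1-\frac2N\leqslant1-\epsilon$. Intersecting with $S_N$ and $H$ shows that
$$
\psi^*K_{\PC_N}=K_{\mathbb{F}_N}+\Big(1-\frac2N\Big)S_N\equiv-\frac{N+2}{N}H.
$$
Since $H$ is nef and $H^2=N$, both this pair and $(\PC_N,0)$ are $\epsilon$-lc weak log del Pezzo surfaces of volume $V(N)$.
\end{example}

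By \eqref{ranges}, these volumes equal $M$ in the stated ranges of $\epsilon$. This finishes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{A} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994), 779--810.

\bibitem{AM} V. Alexeev and S. Mori, \emph{Bounding singular surfaces of general type}, in Algebra, arithmetic and geometry with applications (West Lafayette, IN, 2000), Springer, Berlin, 2004, 143--174.

\bibitem{BM} F. Bernasconi and G. Martin, \emph{Bounding geometrically integral del Pezzo surfaces}, Forum Math. Sigma 12 (2024), arXiv:2306.07000.

\bibitem{BTW} S. Bhutani, H. Tanaka and J. Waldron, \emph{Boundedness of $\varepsilon$-klt del Pezzo surfaces over imperfect fields}, arXiv:2612.23399.

\bibitem{BDY} P. Bie, P. Du and Z. Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem{B} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) 193 (2021), 347--405.

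\bibitem{H} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, New York, 1977.

\bibitem{J1} C. Jiang, \emph{Bounding the volumes of singular weak log del Pezzo surfaces}, arXiv:1305.6435.

\bibitem{J2} C. Jiang, \emph{Boundedness of anti-canonical volumes of singular log Fano threefolds}, arXiv:1411.6728.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{Lai} C.-J. Lai, \emph{Bounding the volumes of singular Fano threefolds}, arXiv:1204.2593.

\end{thebibliography}

\end{document}
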